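\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}{Lemma}[section]
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\l{\lambda}
\def\k{\kappa}
\def\d{\delta}
\def\z{\zeta}
\def\om{\omega}
\def\p{\partial}
\def\vc{\boldsymbol}
\def\la{\langle}
\def\ra{\rangle}
\def\RE{\operatorname{Re}}
\def\IM{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\allowdisplaybreaks

\begin{document}

\title{Divergence and Borel summability of the eigenvalue expansions for thin curved and twisted rods}
\author{Claude}
\date{Autonomous unpublished manuscript}
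\maketitle

\begin{abstract}
The eigenvalues of the Dirichlet Laplacian in a thin rod have complete expansions in powers of the thickness. For rods with analytic bending and twisting we prove that the series attached to the first transverse threshold are Borel summable, and that their sums are exactly the eigenvalues. The series themselves typically diverge, and we find the precise factorial rate. For infinite rods the series attached to the higher thresholds are summable along a complex ray, and their sums are the resonances. We also prove that the whole spectrum of a periodic rod is absolutely continuous for all but countably many values of the thickness.
\end{abstract}

\section*{Introduction}

The Dirichlet Laplacian in a thin tube is the basic model of a quantum waveguide, and much work has been devoted to expanding its eigenvalues in powers of the thickness $\e$. Duclos and Exner \cite{DE} treated infinite curved tubes with a round cross-section. Two terms for finite rods with an arbitrary rotating cross-section were found in \cite{BMT}. Borisov and Cardone \cite{BC} constructed a two-parametric family of complete series for such rods, indexed by a transverse and a longitudinal quantum number. Effective operators of arbitrary order in more general geometries were obtained in \cite{HLT}, \cite{LT}. All these results hold modulo powers of $\e$. The convergence of the series is explicitly left open in \cite{BC}, and it was also not known whether the series determine the spectrum at any fixed $\e>0$.

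Less is known beyond all orders. In an infinite curved strip the levels attached to the higher thresholds turn into resonances \cite{DES}, whose widths are exponentially small if the curvature is analytic \cite{DEM}, \cite{Ned}. Factorial upper bounds and exponentially accurate truncations are familiar in adiabatic and Born--Oppenheimer theory \cite{Nen}, \cite{HJ}. They always leave an error. Exact reconstruction from a divergent series is known for other problems, notably the anharmonic oscillator \cite{GGS} and the Stark resonances \cite{GG}, \cite{HS}. We are not aware of such a result for thin domains.

In this paper we prove it for analytic rods. The series at the first threshold are Borel summable to the true eigenvalues and eigenfunctions, with no smallness assumption on the bending or the twisting. Their coefficients grow at most like $j!\,(2\d\sqrt{\l_2-\l_1})^{-j}$, where $\d$ is the half-width of the strip of analyticity and $\l_1$, $\l_2$ are the first eigenvalues of the cross-section. Under a coupling condition this rate is attained for almost all amplitudes of bending and twisting. The series at the higher thresholds of an infinite rod also have an exact meaning: they sum to the resonances.

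The proofs treat the thickness as a complex variable. For large imaginary $1/\e$ the transverse and longitudinal energies can cancel, which is the source of the divergence. We show that the dimension reduction nevertheless holds uniformly in a whole half-plane $\RE\e^{-1}>R$. This is exactly the region required by Nevanlinna's summability theorem \cite{So}. The coefficients are estimated in norms of Nagumo type, cf. \cite{CRSS}. Divergence is derived by pluripotential theory, an idea we take from P\'erez-Marco's work on normal forms \cite{PM}.

Analyticity in $\e$ also gives information at high energies. The spectrum of a periodically curved planar strip is absolutely continuous \cite{SW}. For three-dimensional periodic tubes this is known under a mirror symmetry \cite{Fr}, or at the bottom of the spectrum of a thin tube \cite{BDE}, \cite{MV}. We prove it at all energies, for every periodic rod, outside a countable set of thicknesses. Here we combine the method of Thomas \cite{Th} with the device of following an eigenvalue branch to a singular limit \cite{HiJ}. A related argument was recently applied to generic periodic coefficients in \cite{Gen}.

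Three restrictions should be stated. Finite rods are considered only under a reflection condition at the ends. We do not decide convergence when the bending and twisting are non-constant entire functions. We also do not show that the countable set just mentioned is empty.

The first section states the problem and the results. The second brings the operator to a convenient form. Each of the remaining four sections proves one theorem.

\section{Formulation of the problem and the main results}

Let $\vc{r}(s)$ be a smooth curve in $\mathbb{R}^3$ parameterized by arc length, and let $(\vc{\tau},\vc{\eta},\vc{\beta})$ be an orthonormal frame along it with $\vc{\tau}=\vc{r}'$. Then
\begin{equation*}
\vc{\tau}'=\k_1\vc{\eta}-\k_2\vc{\beta},\qquad \vc{\eta}'=-\k_1\vc{\tau}+\k_3\vc{\beta},\qquad \vc{\beta}'=\k_2\vc{\tau}-\k_3\vc{\eta}.
\end{equation*}
The functions $\k_1$, $\k_2$ describe the bending and $\k_3$ the twisting. Given a bounded domain $\om\subset\mathbb{R}^2$ with smooth boundary, the rod of thickness $\e$ is swept by the points
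\begin{equation*}
\vc{r}(s)+\e\xi_2\vc{\eta}(s)+\e\xi_3\vc{\beta}(s),\qquad \xi=(\xi_2,\xi_3)\in\om.
\end{equation*}
Put $q:=\k_1\xi_2-\k_2\xi_3$ and $\e_*:=1/\sup|q|$. For $0<\e<\e_*$ we denote by $\cH_\e$ the Dirichlet Laplacian of the Euclidean metric written in the variables $(s,\xi)$. If the rod does not overlap itself, this is the usual Dirichlet Laplacian. We consider rods of three kinds.
\begin{itemize}
\item[(I)] \emph{Infinite rods}: $s\in\mathbb{R}$.
\item[(P)] \emph{Periodic rods}: the $\k_i$ are $s_0$-periodic, and periodic conditions in $s$ are imposed. This includes closed rods.
\item[(F)] \emph{Finite rods}: $0<s<s_0$, with the Dirichlet condition on the end faces. We assume that the $\k_i$ are defined on $\mathbb{R}$, that $\k_1$, $\k_2$ are even, and that $\k_3$ is odd with respect to both ends.
\end{itemize}
Without the last condition the terms of the formal eigenfunction need not vanish on the end faces, and boundary layers have to be added. Except in Theorem~\ref{th4}, we assume:
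\begin{itemize}
\item[(A)] The $\k_i$ extend holomorphically to a strip $|\IM s|<\d$ and are bounded in every narrower strip.
\end{itemize}

Let $\cS$ be the Dirichlet Laplacian in $\om$, let $\l_1<\l_2\leqslant\ldots$ be its eigenvalues, and let $\phi_1,\phi_2,\ldots$ be real orthonormal eigenfunctions. We fix $n$, denote by $\cP$ the projector onto the eigenspace of $\l_n$, and set
\begin{equation*}
d_n:=\min_{\l_\nu\ne\l_n}|\l_\nu-\l_n|,\qquad \rho_n:=\d\sqrt{d_n},\qquad
\cR:=\xi_3\p_{\xi_2}-\xi_2\p_{\xi_3},\qquad D:=\p_s+\k_3\cR.
\end{equation*}
The effective operator
\begin{equation*}
\cL_n:=\cP\Big(-D^2-\frac{\k_1^2+\k_2^2}{4}\Big)\cP
\end{equation*}
acts on functions of $s$ with values in this eigenspace and inherits the boundary conditions in $s$. If $\l_n$ is simple, it equals $-\p_s^2+\|\cR\phi_n\|^2\k_3^2-(\k_1^2+\k_2^2)/4$.

Each isolated simple eigenvalue $\mu_0$ of $\cL_n$ generates a unique formal eigenvalue
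\begin{equation}\label{ser}
\e^{-2}\l_n+\sum_{j=0}^\infty\mu_j\e^j
\end{equation}
of $\cH_\e$. Its coefficients are given by (\ref{rec1}), (\ref{rec2}) below. In case (F) with simple $\l_n$, these are the series of \cite{BC}. The Borel transform of (\ref{ser}) is
\begin{equation*}
B(\z):=\sum_{j=0}^\infty\frac{\mu_j}{j!}\,\z^j.
\end{equation*}

Our main result says that at the first threshold the series determines the eigenvalue exactly.

\begin{thrm}\label{th1}
Assume (A) and let $n=1$. For small $\e$ the operator $\cH_\e$ has exactly one eigenvalue $\l_\e$ near $\e^{-2}\l_1+\mu_0$, and it is simple. There is $R>0$ such that $\l_\e$ extends holomorphically to the disc $\RE\e^{-1}>R$. For every $\rho<\rho_1$ and all $N\geqslant0$, in this disc,
\begin{equation}\label{rem}
\Big|\l_\e-\e^{-2}\l_1-\sum_{j<N}\mu_j\e^j\Big|\leqslant C_\rho\,N!\,\Big(\frac{|\e|}{2\rho}\Big)^N.
\end{equation}
The function $B$ extends holomorphically to $\{\z:\dist(\z,[0,\infty))<2\rho_1\}$, and
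\begin{equation}\label{sum}
\l_\e=\e^{-2}\l_1+\frac1\e\int_0^\infty e^{-\z/\e}B(\z)\,d\z,\qquad 0<\e<1/R.
\end{equation}
The series for the eigenfunction is likewise Borel summable to the eigenfunction in $L_2$.
\end{thrm}

Taking $N$ close to $2\rho/\e$ in (\ref{rem}) gives an error $O(e^{-2\rho/\e})$ for each $\rho<\rho_1$. In cases (P) and (F) the lowest eigenvalue is real-analytic on $(0,\e_*)$, so its series determines it for every admissible thickness.

The second theorem shows that summation is needed and that the constant in (\ref{rem}) is sharp. For simple $\l_n$ and $\nu\ne n$, let $\d_\nu\in[\d,\infty]$ be the half-width of the largest strip to which both functions
\begin{equation}\label{coup}
q_\nu(s):=\int_\om q\,\phi_n\phi_\nu\,d\xi,\qquad
t_\nu(s):=\k_3(s)\int_\om\phi_\nu\,\cR\phi_n\,d\xi
\end{equation}
extend holomorphically.

\begin{thrm}\label{th2}
Assume (A). For every $n$,
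\begin{equation}\label{rate}
\limsup_{j\to\infty}\Big(\frac{|\mu_j|}{j!}\Big)^{1/j}\leqslant\frac1{2\rho_n}.
\end{equation}
Suppose further that $\l_n$ is simple. Let $\mu_0$ be the lowest eigenvalue of $\cL_n$ in case (P), or its $m$-th eigenvalue in case (F). Replace $(\k_1,\k_2,\k_3)$ by $(a\k_1,a\k_2,b\k_3)$. Then the following holds for almost all $(a,b)\in\mathbb{R}^2$.

(i) If $\d_\nu<\infty$ for some $\nu$, the left side of (\ref{rate}) is positive. Hence (\ref{ser}) diverges for every $\e\ne0$. This applies whenever $\k_1$ or $\k_2$ is not entire, and whenever $\k_3$ is not entire and $\cR\phi_n\ne0$.

(ii) If $\d_\nu=\d$ for some $\nu$ with $|\l_\nu-\l_n|=d_n$, then (\ref{rate}) is an equality.
\end{thrm}

For example, (ii) applies when $\om$ is a disc centred at the origin, $n=1$, and $\k_1$ or $\k_2$ has a singularity on $|\IM s|=\d$. Indeed, $q_2$ and $q_3$ are then non-zero multiples of $\k_1$ and $\k_2$ for the standard choice of $\phi_2$, $\phi_3$.

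For $n\geqslant2$ and an asymptotically straight rod, the values (\ref{ser}) lie in the continuous spectrum. As in \cite{DES}, we define resonances as the discrete eigenvalues of the operator obtained by the complex dilation $s\mapsto e^{i\vartheta}s$, $\vartheta>0$; see Section~5.

\begin{thrm}\label{th3}
Consider case (I) with $n\geqslant2$. Suppose that for some $\alpha\in(\pi/4,\pi/2)$ the $\k_i$ are holomorphic and bounded in the union of a disc centred at $0$ and the sectors $|\arg(\pm s)|<\alpha$, and tend to zero at infinity there. Let $\mu_0<0$ be a simple eigenvalue of $\cL_n$. Then $B$ extends holomorphically along the ray $\arg\z=-\pi/4$. For each $\vartheta\in(0,\alpha)$ and all small $\e>0$, the number
\begin{equation}\label{res}
\e^{-2}\l_n+\frac1\e\int_0^{\infty e^{-i\pi/4}}e^{-\z/\e}B(\z)\,d\z
\end{equation}
is the unique resonance of $\cH_\e$ near $\e^{-2}\l_n+\mu_0$.
\end{thrm}

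The last theorem requires neither analyticity nor small thickness.

\begin{thrm}\label{th4}
Let the $\k_i$ be smooth and $s_0$-periodic. For all $\e\in(0,\e_*)$ outside a countable set, the spectrum of $\cH_\e$ in the infinite rod is purely absolutely continuous.
\end{thrm}

\section{Change of variables}

Put $p:=1-\e q$. After the constant factor $\e^2$ in the volume element is dropped, $\cH_\e$ corresponds to the form
\begin{equation}\label{form}
\int\big(p^{-1}|D\psi|^2+\e^{-2}p|\nabla_\xi\psi|^2\big)\,ds\,d\xi\qquad\text{in}\quad L_2(p\,ds\,d\xi),
\end{equation}
see \cite[Sec.~2]{BC}. We substitute $\psi=p^{-1/2}u$ and use $\Delta_\xi p=0$ and $|\nabla_\xi p|^2=\e^2(\k_1^2+\k_2^2)$. The operator becomes
\begin{equation}\label{K}
\e^{-2}\cS+\cK(\e),\qquad
\cK(\e):=-p^{-1/2}Dp^{-1}Dp^{-1/2}-\frac{\k_1^2+\k_2^2}{4p^2}.
\end{equation}

In case (F) the operator $\cK(\e)$ commutes with the reflections in the ends. We therefore identify the functions on the rod with odd $2s_0$-periodic functions of $s$. Thus $s$ always runs over a line or a circle.

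We write $\|\cdot\|$ for the $L_2$-norm and $\cD$ for the domain of $-\p_s^2+\cS$ with its graph norm. We also use the \emph{bilinear} pairing $\la u,v\ra:=\int uv\,ds\,d\xi$. The operator (\ref{K}) on $\cD$ is symmetric for this pairing, also when $\e$ and the $\k_i$ are complex.

Expanding (\ref{K}), we get $\cK(\e)=-\p_s^2+\cB(\e)$ with
\begin{equation}\label{B}
\cB(\e)=\e b_1\p_s^2+b_2\p_s\cR+b_3\cR^2+b_4\p_s+b_5\cR+b_6.
\end{equation}
The $b_i(s,\xi,\e)$ are holomorphic and bounded for $s$ in any closed substrip of $|\IM s|<\d$ and small $|\e|$. By elliptic regularity in $\om$,
\begin{equation}\label{R}
\|\cR u\|\leqslant C\|\cS^{1/2}u\|,\qquad \|\cR^2u\|\leqslant C\|\cS u\|.
\end{equation}
We write $\cK(\e)=\sum_{i\geqslant0}\e^i\cK_i$ and $\cB_0:=\cB(0)$. Then $\cL_n=\cP\cK_0\cP$.

Fix $\d_0<\d$ and put
\begin{equation*}
\Lambda:=(1-\p_s^2)^{1/2},\qquad \|u\|_\sigma:=\|e^{\sigma\Lambda}u\|,\qquad 0\leqslant\sigma\leqslant\d_0.
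\end{equation*}
Let $k$ be the Fourier variable dual to $s$. The multiplier $e^{\sigma\Lambda}$ is comparable with $e^{\sigma k}+e^{-\sigma k}$, and conjugation by $e^{\pm\sigma k}$ shifts the argument of a coefficient by $\mp i\sigma$. Hence multiplication by $b_i$ is bounded in the norms $\|\Lambda^r\cdot\|_\sigma$. By (\ref{B}), (\ref{R}) and the Cauchy estimates in $\e$, for $r=0$ and $r=-2$,
\begin{equation}\label{bd}
\|\Lambda^r\cK_iu\|_\sigma\leqslant C^{i+1}\|\Lambda^{r+2}\cS u\|_\sigma,\qquad
\|\Lambda^r\cB_0u\|_\sigma\leqslant C\|\Lambda^{r+1}\cS u\|_\sigma,
\end{equation}
uniformly in $\sigma$.

\section{Proof of Theorem~\ref{th1}}

We first construct and estimate the formal series. We then construct an eigenvalue for complex $\e$ and compare the two.

For later use, $n$ is arbitrary in this section and the $\k_i$ may be complex-valued functions satisfying (A). The number $\mu_0$ is an isolated eigenvalue of $\cL_n$ of algebraic multiplicity one. If the $\k_i$ depend holomorphically on parameters, with locally uniform bounds in (A), then the numbers $\mu_j$ and $\mu(\e)$ below are holomorphic in the parameters and all constants are locally uniform. We denote
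\begin{equation*}
\cQ:=1-\cP,\qquad \cS':=\cS-\l_n,\qquad \cA(\e):=\e^{-2}\cS'+\cK(\e).
\end{equation*}

Let $u_0$ be an eigenfunction of $\cL_n$ for $\mu_0$. The range of $\cL_n-\mu_0$ is the annihilator of $u_0$ and does not contain $u_0$. So we may assume $\la u_0,u_0\ra=1$. For $h=\cP h$ define $\psi=\cG h$ by
\begin{equation*}
(\cL_n-\mu_0)\psi=h-\la h,u_0\ra u_0,\qquad \la\psi,u_0\ra=0.
\end{equation*}

\begin{lmm}\label{lmG}
We have $\|u_0\|_{\d_0}<\infty$ and $\|\cG h\|_\sigma\leqslant C\|\Lambda^{-2}h\|_\sigma$ for $0\leqslant\sigma\leqslant\d_0$.
\end{lmm}

\begin{proof}
The equation $(\cL_n-\mu_0)\psi=g$ is equivalent to
\begin{equation*}
\psi=\Lambda^{-2}g+T\psi,\qquad T:=\Lambda^{-2}(1+\mu_0-\cP\cB_0).
\end{equation*}
By (\ref{bd}), $\|T\psi\|_\sigma\leqslant C_1\|\Lambda^{-1}\psi\|_\sigma$ on the range of $\cP$. Let $\chi$ be the spectral projector of $\Lambda$ for $[2C_1,\infty)$. Then $\chi\psi$ is the fixed point of the map
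\begin{equation*}
\varphi\mapsto\chi\big(\Lambda^{-2}g+T(1-\chi)\psi+T\varphi\big).
\end{equation*}
On the range of $\chi$ this map is a contraction both in $\|\cdot\|$ and in $\|\cdot\|_\sigma$. Therefore
\begin{equation*}
\|\psi\|_\sigma\leqslant C\big(\|\Lambda^{-2}g\|_\sigma+\|\psi\|\big).
\end{equation*}
We apply this first to $u_0$ and then to $\cG h$. It remains to note that $\|\cG h\|\leqslant C\|\Lambda^{-2}h\|$, which is the dual of the bound $\|\Lambda^2\cG h\|\leqslant C\|h\|$.
\end{proof}

We look for a formal solution of $\cA(\e)u=\mu u$ in the form $u=\sum\e^ju_j$, $\mu=\sum\e^j\mu_j$, with $\la u_j,u_0\ra=0$ for $j\geqslant1$. Put $\psi_j:=\cP u_j$ and $w_j:=\cQ u_j$. Applying $\cQ$ and $\cP$ to the equation gives $w_0=w_1=0$ and
\begin{gather}
\cS'w_j=-\cQ\sum_{i=0}^{j-2}(\cK_i-\mu_i)u_{j-2-i},\qquad
h_j:=\cP\Big(\cB_0w_j+\sum_{i=1}^j\cK_iu_{j-i}\Big),\label{rec1}
\\
\mu_j=\la h_j,u_0\ra,\qquad
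\psi_j=\cG\Big(\sum_{i=1}^{j-1}\mu_i\psi_{j-i}-h_j\Big),\qquad j\geqslant1.\label{rec2}
\end{gather}
These formulas determine all the coefficients.

\begin{lmm}\label{lmC}
For every $\rho<\rho_n$ we have $\|u_j\|_{\cD}+|\mu_j|\leqslant C_\rho\,j!\,\rho^{-j}$.
\end{lmm}

\begin{proof}
Introduce the norms
\begin{equation*}
N_j(u):=\frac1{j!}\sup_{0\leqslant\sigma<\d_0}(\d_0-\sigma)^j\|u\|_\sigma.
\end{equation*}
They satisfy
\begin{equation}\label{nag}
N_{j+1}(u)\leqslant\frac{\d_0}{j+1}N_j(u),\qquad N_{j+1}(\Lambda u)\leqslant N_j(u).
\end{equation}
The first inequality is clear. The second follows from $\|\Lambda u\|_\sigma\leqslant(ey)^{-1}\|u\|_{\sigma+y}$ with $y=(\d_0-\sigma)/(j+1)$ and from $(1+1/j)^j\leqslant e$. For $j=0$ we let $y$ increase to $\d_0-\sigma$. It is essential that the constant in the second inequality is $1$.

Set
\begin{equation*}
X_j:=N_j(\cS'w_j),\qquad Z_j:=N_j(\psi_j)+\frac{\d_0^j|\mu_j|}{j!},\qquad V_j:=X_j+Z_j.
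\end{equation*}
Then $N_j(\cS u_j)\leqslant CV_j$. The principal term in the equation for $w_j$ is $\p_s^2w_{j-2}$, and
\begin{equation*}
N_j(\p_s^2w_{j-2})\leqslant N_{j-2}(w_{j-2})\leqslant d_n^{-1}X_{j-2}.
\end{equation*}
For the other terms, (\ref{bd}), (\ref{nag}) and $(j-i)!/j!\leqslant1/(j\,(i-1)!)$ give, with $i\geqslant1$,
\begin{gather*}
N_j\big((\cB_0-\mu_0)u_{j-2}\big)\leqslant\frac CjV_{j-2},\qquad
N_j(\cK_iu_{j-2-i})\leqslant\frac{C^i}{j\,(i-1)!}V_{j-2-i},
\\
N_j(\Lambda^{-2}\cB_0w_j)\leqslant CX_j,\qquad
N_j(\Lambda^{-2}\cK_iu_{j-i})\leqslant\frac{C^i}{j\,(i-1)!}V_{j-i},
\\
N_j(\mu_iw_{j-2-i})\leqslant C\binom{j-2}{i}^{-1}V_iV_{j-2-i},\qquad
N_j(\mu_i\psi_{j-i})\leqslant\binom ji^{-1}V_iV_{j-i}.
\end{gather*}
Also $|\mu_j|\leqslant C\|\Lambda^{-2}h_j\|$. By Lemma~\ref{lmG} we obtain, for $j\geqslant1$ and with $X_{-1}:=0$,
\begin{gather*}
X_j\leqslant d_n^{-1}X_{j-2}+E_j,\qquad Z_j\leqslant C_0X_j+E_j,
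\\
E_j:=\frac1j\sum_{l=1}^j\frac{C^l}{l!}V_{j-l}+C\sum_{\substack{i,l\geqslant1\\ i+l\in\{j-2,\,j\}}}\binom{i+l}{i}^{-1}V_iV_l.
\end{gather*}
Hence $Y_j:=\max(X_j,Z_j/C_0)$ satisfies, with a new constant $C$ and $Y_{-1}:=0$,
\begin{equation}\label{Y}
Y_j\leqslant d_n^{-1}Y_{j-2}+\frac1j\sum_{l=1}^j\frac{C^l}{l!}Y_{j-l}
+C\sum_{\substack{i,l\geqslant1\\ i+l\in\{j-2,\,j\}}}\binom{i+l}{i}^{-1}Y_iY_l.
\end{equation}
If there are parameters, we replace $Y_j$ by its supremum over a small compact set of them. This preserves (\ref{Y}).

By (\ref{Y}), the series $\sum_{j\geqslant1}Y_jx^j$ is majorized by the solution of
\begin{equation*}
y=\big(d_n^{-1}x^2+e^{Cx}-1\big)(Y_0+y)+C(1+x^2)y^2,\qquad y(0)=0.
\end{equation*}
This solution is holomorphic near $x=0$. Thus $L:=\limsup Y_j^{1/j}$ is finite.

Suppose that $L>d_n^{-1/2}$. Choose $r$ with $\max(d_n^{-1/2},3L/4)<r<L$, and put $A_j:=\max_{i\leqslant j}Y_ir^{-i}$. Then $A_j\leqslant C(3/2)^j$. Since $\binom Ji\geqslant2^i$ for $i\leqslant J/2$, dominated convergence gives
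\begin{equation*}
\sum_{1\leqslant i\leqslant J/2}\binom Ji^{-1}A_i\to0,\qquad J\to\infty.
\end{equation*}
Now (\ref{Y}) yields $Y_jr^{-j}\leqslant(d_n^{-1}r^{-2}+o(1))A_{j-1}$. So $A_j$ is eventually constant and $L\leqslant r$, a contradiction.

We conclude that $L\leqslant d_n^{-1/2}$. By (\ref{nag}), $\|\Lambda^2\cS u_j\|\leqslant C(j+2)!\,\d_0^{-j}Y_j$, and $|\mu_j|\leqslant Cj!\,\d_0^{-j}Y_j$. Since $\d_0<\d$ is arbitrary, the lemma follows.
\end{proof}

We turn to complex $\e$. Put $z:=1/\e$ and
\begin{equation*}
x:=\RE z\quad\text{if } n=1,\qquad x:=\min(\RE z,\IM z)\quad\text{if } n\geqslant2.
\end{equation*}
Fix $r_0>0$ such that $\mu_0$ is the only point of the spectrum of $\cL_n$ in $|\mu-\mu_0|\leqslant r_0$.

\begin{lmm}\label{lmR}
There is $R$ such that for $x>R$ and $|\mu-\mu_0|=r_0$,
\begin{equation}\label{resolv}
\big\|(\cA(\e)-\mu)^{-1}-(\cL_n-\mu)^{-1}\cP\big\|\leqslant C/x.
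\end{equation}
Inside this circle $\cA(\e)$ has exactly one spectral point $\mu(\e)$. It is a simple eigenvalue, it is holomorphic in $\e$, and $|\mu(\e)-\mu_0|\leqslant C/x$. Its Riesz projector $\Pi$ and its reduced resolvent are uniformly bounded, and $\|\Pi u_0-u_0\|\leqslant C/x$.
\end{lmm}

\begin{proof}
On the range of $\cQ$ the operator $\cT:=z^2\cS'-\p_s^2$ is the multiplier $m=k^2+z^2d$, where $d=\l_\nu-\l_n\ne0$.

If $d>0$, then $m=(z\sqrt d+ik)(z\sqrt d-ik)$. If $d<0$, which occurs only for $n\geqslant2$, then $m=(k+z\sqrt{|d|})(k-z\sqrt{|d|})$. In both cases each factor has modulus at least $x\sqrt{|d|}$. Taking the sum and the difference of the factors, we see that one of them has modulus at least $\max(|z|\sqrt{|d|},|k|)$. Thus
\begin{equation*}
|m|\geqslant x\sqrt{|d|}\,\max\big(|z|\sqrt{|d|},|k|\big).
\end{equation*}
Since $\l_\nu\leqslant C|d|$ and $k^2\leqslant|m|+|z|^2|d|$, for $x\geqslant1$ we get
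\begin{equation*}
|\e|k^2+|k|\sqrt{\l_\nu}+\l_\nu\leqslant C|m|/x.
\end{equation*}
By (\ref{B}) and (\ref{R}), $\|\cB(\e)\cT^{-1}\|+\|\cT^{-1}\|\leqslant C/x$. The factor $\e$ in front of $\p_s^2$ in (\ref{B}) is what makes this bound uniform up to the boundary of the region $x>R$.

For large $x$ it follows that $\cT_\mu:=\cQ(\cA(\e)-\mu)\cQ$ is invertible on the range of $\cQ$, and that its inverse obeys the same bound. Write $\cB=\cB(\e)$. The Schur complement
\begin{equation*}
F:=\cP(\cK(\e)-\mu)\cP-\cP\cB\cT_\mu^{-1}\cQ\cB\cP
\end{equation*}
differs from $\cL_n-\mu$ by $O(1/x)$ as an operator from $\cP\cD$ to $L_2$. So it has a uniformly bounded inverse on the circle. The identity
\begin{equation*}
(\cA(\e)-\mu)^{-1}=\cT_\mu^{-1}\cQ+(1-\cT_\mu^{-1}\cQ\cB)F^{-1}\cP(1-\cB\cT_\mu^{-1}\cQ)
\end{equation*}
gives (\ref{resolv}).

Integrating (\ref{resolv}) over the circle, we find that $\Pi$ is $O(1/x)$-close to the rank-one projector $\la\,\cdot\,,u_0\ra u_0$. Hence $\Pi$ has rank one for large $x$. The other assertions follow by integrating the resolvent against $\mu-\mu_0$ and against $(\mu-\mu(\e))^{-1}$.
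\end{proof}

We increase $R$ if necessary and normalize the eigenfunction as $u(\e):=\Pi u_0/\la\Pi u_0,u_0\ra$. It is holomorphic and bounded for $x>R$.

\begin{lmm}\label{lmN}
For every $\rho<\rho_n$, all $N\geqslant0$ and $x>R$,
\begin{equation*}
\Big|\mu(\e)-\sum_{j<N}\mu_j\e^j\Big|\leqslant C_\rho N!\Big(\frac{|\e|}{2\rho}\Big)^N,\qquad
\Big\|u(\e)-\sum_{j<N}u_j\e^j\Big\|\leqslant C_\rho N!\Big(\frac{|\e|}{\rho}\Big)^N.
\end{equation*}
\end{lmm}

\begin{proof}
It suffices to treat large $N$. Factors polynomial in $N$ can be absorbed by decreasing $\rho$. For a large integer $M$ put
\begin{equation*}
r:=\frac{e\rho}M,\qquad v:=\sum_{j\leqslant M+1}\e^ju_j,\qquad \widetilde\mu:=\sum_{j<M}\e^j\mu_j.
\end{equation*}
Take $\rho<\rho'<\rho_n$. By Lemma~\ref{lmC} and the inequality $j!\leqslant e\sqrt j\,(j/e)^j$,
\begin{equation}\label{small}
\sum_{j=1}^{M+1}\big(\|u_j\|_{\cD}+|\mu_j|\big)r^j\leqslant C\sum_{j=1}^{M+1}\sqrt j\,\Big(\frac{j\rho}{M\rho'}\Big)^j\to0,\qquad M\to\infty.
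\end{equation}
So $v=u_0+o(1)$ in $\cD$ and $\la v,v\ra=1+o(1)$, uniformly for $|\e|\leqslant r$.

The discrepancy $f:=(\cA(\e)-\widetilde\mu)v$ is holomorphic in $|\e|\leqslant r$ and vanishes to order $M$ at the origin. Its norm is at most $CM^2$ on $|\e|=r$. By the Schwarz lemma,
\begin{equation*}
\|f\|\leqslant CM^2(|\e|/r)^M,\qquad |\e|\leqslant r.
\end{equation*}

Let $|\e|\leqslant r$ and $x>R$. We have $(\mu(\e)-\widetilde\mu)\Pi v=\Pi f$ and $\|\Pi v\|\geqslant c>0$. This and the bound on the reduced resolvent give
\begin{equation}\label{lin}
|\mu(\e)-\widetilde\mu|+\|(\cA(\e)-\mu(\e))v\|+\|v-\Pi v\|\leqslant C\|f\|.
\end{equation}
In particular, $\sum\mu_j\e^j$ is the asymptotic series of $\mu(\e)$.

Since $\la v,u_0\ra=1$ and $\Pi v$ is a multiple of $u(\e)$, (\ref{lin}) implies $\|u(\e)-v\|\leqslant C\|f\|$. Together with (\ref{small}) this yields
\begin{equation*}
\Big\|u(\e)-\sum_{j<M}u_j\e^j\Big\|\leqslant CM^2(|\e|/r)^M.
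\end{equation*}
For $|\e|>r$ the same bound follows from (\ref{small}) and the boundedness of $u(\e)$. As $r^{-M}\leqslant M!\,\rho^{-M}$, the second estimate is proved.

For the eigenvalue we use the Rayleigh quotient $J(\e):=\la\cA(\e)v,v\ra/\la v,v\ra$. It is holomorphic and bounded by $CM^2$ in $|\e|\leqslant r$. By the symmetry of $\cA(\e)$,
\begin{equation*}
(J(\e)-\mu(\e))\la v,v\ra=\la(\cA(\e)-\mu(\e))v,\,v-\Pi v\ra.
\end{equation*}
Hence, by (\ref{lin}),
\begin{equation}\label{quad}
|J(\e)-\mu(\e)|\leqslant CM^4(|\e|/r)^{2M},\qquad |\e|\leqslant r,\quad x>R.
\end{equation}
It follows that the Taylor coefficients of $J$ of order $j<2M$ are the $\mu_j$. Thus $|\mu_j|r^j\leqslant CM^2$ for these $j$.

Now let $M=\lceil N/2\rceil$. We claim that
\begin{equation*}
\Big|\mu(\e)-\sum_{j<N}\mu_j\e^j\Big|\leqslant CN^4(|\e|/r)^N,\qquad x>R.
\end{equation*}
For $|\e|\leqslant r$ this follows from (\ref{quad}) and the Schwarz lemma applied to the Taylor remainder of $J$. For $|\e|>r$ it follows by estimating each term separately. Finally,
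\begin{equation*}
r^{-N}\leqslant\Big(\frac{N+1}{2e\rho}\Big)^N\leqslant e\,N!\,(2\rho)^{-N}.\qedhere
\end{equation*}
\end{proof}

We use Nevanlinna's theorem in the form given by Sokal \cite{So}.

\begin{lmm}\label{lmS}
Let $g$ be holomorphic in $\RE\e^{-1}>R$, and suppose that
\begin{equation*}
\Big|g(\e)-\sum_{j<N}g_j\e^j\Big|\leqslant CN!\,(|\e|/T)^N
\end{equation*}
there for all $N$. Then $\widehat g(\z)=\sum g_j\z^j/j!$ converges for $|\z|<T$ and extends holomorphically to $\{\dist(\z,[0,\infty))<T\}$. In the whole disc $\RE\e^{-1}>R$,
\begin{equation*}
g(\e)=\e^{-1}\int_0^\infty e^{-\z/\e}\,\widehat g(\z)\,d\z,
\end{equation*}
and the integral converges absolutely.
\end{lmm}

The lemma holds, with the same proof, for functions with values in a Hilbert space.

For $n=1$ the region $x>R$ is the disc $\RE\e^{-1}>R$, and $\l_\e=\e^{-2}\l_1+\mu(\e)$. Lemmas~\ref{lmR} and \ref{lmN} give the first assertions of Theorem~\ref{th1} and the estimate (\ref{rem}). Lemma~\ref{lmS}, applied to $\mu(\e)$ with $T=2\rho$ and to $u(\e)$ with $T=\rho$, gives the remaining ones. \qed

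\section{Proof of Theorem~\ref{th2}}

Letting $\e\to0$ along the ray $\arg\e=-\pi/4$ in Lemma~\ref{lmN}, we get
\begin{equation}\label{upper}
|\mu_j|\leqslant C_\rho\,j!\,(2\rho)^{-j},\qquad \rho<\rho_n.
\end{equation}
This proves (\ref{rate}). For the lower bounds we first compute the series to second order in $(a,b)$. We then carry the result over to all amplitudes by the maximum principle.

For real $(a,b)$ the chosen eigenvalue of the scalar operator $\cL_n$ is simple. It therefore continues holomorphically, as an algebraically simple eigenvalue, to a connected neighbourhood $W\subset\mathbb{C}^2$ of any prescribed real square centred at the origin. The functions $\mu_j(a,b)$ are holomorphic in $W$, and (\ref{upper}) holds locally uniformly there.

At $a=b=0$ we have $u_0=\Psi(s)\phi_n(\xi)$ and $\mu_0=k_0^2$. In case (P), $\Psi$ is constant and $k_0=0$. In case (F), $\Psi$ is a multiple of $\sin k_0s$ and $k_0=\pi m/s_0$. In both cases $\Psi$ has no zeros off the real axis.

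The part of $\cK(\e)$ linear in $(a,b)$ is
\begin{equation*}
-a\e\Big(\frac q2\,\p_s^2+\p_s\,q\,\p_s+\p_s^2\,\frac q2\Big)-b\,(\p_s\k_3+\k_3\p_s)\cR.
\end{equation*}
The quadratic part is a polynomial in $\e$ of degree at most two. If we apply the linear part to $u_0$ and project onto $\phi_\nu$, $\nu\ne n$, we get $-a\e g_\nu-bf_\nu$, where by (\ref{coup})
\begin{equation}\label{fg}
g_\nu=\tfrac12\Psi q_\nu''+2\Psi'q_\nu'+2\Psi''q_\nu,\qquad f_\nu=\Psi t_\nu'+2\Psi't_\nu.
\end{equation}
We view (\ref{fg}) as linear differential equations for $q_\nu$ and $t_\nu$. They have no singular points off the real axis. Consequently, $\d_\nu$ is also the half-width of the largest strip to which both $f_\nu$ and $g_\nu$ extend.

Let $f_{\nu k}$ and $g_{\nu k}$ be the coefficients of these functions in a real orthonormal basis of eigenfunctions of $-\p_s^2$, with eigenvalues $k^2$, $k\geqslant0$. By second-order perturbation theory, the Taylor coefficient of $\mu(\e)$ at $b^2$ equals
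\begin{equation}\label{sec}
-\e^2\sum_{\nu\ne n}\sum_k\frac{f_{\nu k}^2}{\l_\nu-\l_n+\e^2(k^2-k_0^2)},
\end{equation}
up to a polynomial in $\e$ of degree at most two. The coefficient at $a^2$ is given by the same formula with $\e g_{\nu k}$ in place of $f_{\nu k}$.

On the ray $\arg\e=-\pi/4$ the denominators in (\ref{sec}) have modulus at least $|\l_\nu-\l_n|$. So (\ref{sec}) can be expanded termwise into an asymptotic series. The expansion in Lemma~\ref{lmN} is uniform in $(a,b)$ and can be differentiated with respect to these variables. Hence, for odd $l$, the coefficient of $\mu_{2l+2}$ at $b^2$ is
\begin{equation}\label{cl}
c_l(f):=\sum_{\nu\ne n}\sum_k\frac{f_{\nu k}^2\,(k^2-k_0^2)^l}{(\l_\nu-\l_n)^{l+1}},
\end{equation}
and the coefficient of $\mu_{2l+4}$ at $a^2$ is $c_l(g)$. Since $l$ is odd, all terms with $k\geqslant k_0$ are non-negative. The terms with $k<k_0$ contribute $O(C^l)$.

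Suppose that $\d_\nu<\infty$, and that this half-width is attained by $f_\nu$; the case of $g_\nu$ is identical. For any $\d'>\d_\nu$ there are arbitrarily large $k$ with $|f_{\nu k}|\geqslant e^{-\d'k}$. For each such $k$ choose an odd $l$ with $|l-\d'k|\leqslant1$. Among the non-negative terms of (\ref{cl}) keep only the one with these $\nu$ and $k$. By Stirling's formula, along these $l$,
\begin{equation*}
c_l(f)\geqslant(2l)!\,\big(2\d'\sqrt{|\l_\nu-\l_n|}\big)^{-2l}e^{-o(l)}.
\end{equation*}
By the Cauchy estimates, on every closed polydisc $K\subset W$ centred at the origin,
\begin{equation}\label{low}
\limsup_{j\to\infty}\,\sup_KU_j\geqslant-\log\big(2\d_\nu\sqrt{|\l_\nu-\l_n|}\big),\qquad
U_j:=\frac1j\log\frac{|\mu_j(a,b)|}{j!}.
\end{equation}

The $U_j$ are plurisubharmonic, or identically $-\infty$, and are locally uniformly bounded from above. Let $U:=\limsup U_j$, and let $U^*$ be its upper semicontinuous regularization. We use the following standard facts, see \cite{BT}, \cite{Kl}.
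\begin{itemize}
\item $U^*$ is plurisubharmonic or identically $-\infty$.
\item $U=U^*$ outside a pluripolar set.
\item A pluripolar set meets $\mathbb{R}^2$ in a set of Lebesgue measure zero.
\item $\limsup_j\sup_KU_j\leqslant\sup_KU^*$ for compact $K$ (Hartogs' lemma).
\end{itemize}
Shrinking $K$ in (\ref{low}), we obtain
\begin{equation*}
U^*(0,0)\geqslant-\log\big(2\d_\nu\sqrt{|\l_\nu-\l_n|}\big).
\end{equation*}
Thus $U^*$ is finite outside a pluripolar set, and $U>-\infty$ at almost every real point. This is the main assertion of (i).

Under the assumption of (ii) we have $U^*(0,0)\geqslant-\log(2\rho_n)$, while $U^*\leqslant-\log(2\rho_n)$ in $W$ by (\ref{upper}). By the maximum principle $U^*$ is constant, and (ii) follows.

It remains to check the two sufficient conditions in (i). The functions $\phi_n$, $\xi_2\phi_n$, $\xi_3\phi_n$ are linearly independent. Hence $\k_1$ and $\k_2$ are finite linear combinations of the $q_\nu$, $\nu\ne n$. Next, $\cR\phi_n$ is orthogonal to $\phi_n$. If it is non-zero, some $t_\nu$ is a non-zero multiple of $\k_3$. In either case of (i), one of the $\d_\nu$ is therefore finite. \qed

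\section{Proof of Theorem~\ref{th3}}

For $|\IM t|<\alpha$ put $\k_i^t(s):=e^t\k_i(e^ts)$. These functions satisfy (A) in some strip, locally uniformly in $t$. Objects constructed from them will carry the superscript $t$.

For real $t$, conjugation by the unitary dilation $u(s)\mapsto e^{t/2}u(e^ts)$ transforms $\cA(\e)$ and $\cL_n$ into
\begin{equation}\label{dil}
e^{-2t}\cA^t(e^{-t}\e)\qquad\text{and}\qquad e^{-2t}\cL_n^t,
\end{equation}
as one sees from (\ref{K}). Both families are holomorphic in $t$. By definition, the resonances are the discrete eigenvalues of $\e^{-2}\l_n+e^{-2t}\cA^t(e^{-t}\e)$ with $t=i\vartheta$, $\vartheta>0$.

The essential spectrum of $e^{-2t}\cL_n^t$ is the ray $e^{-2t}[0,\infty)$, which does not meet the negative half-axis. By the Aguilar--Combes argument \cite{AC}, $\mu_0$ remains an isolated eigenvalue of algebraic multiplicity one for all $|\IM t|<\alpha$. So Section~3 applies to the data $\k_i^t$ and the eigenvalue $e^{2t}\mu_0$.

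Fix $\pi/4<\alpha''<\alpha'<\alpha$ and let $|\RE t|\leqslant1$, $|\IM t|\leqslant\alpha'$. By Lemma~\ref{lmR} there is $R$ such that, whenever
\begin{equation}\label{quadr}
\RE(e^t/\e)>R,\qquad \IM(e^t/\e)>R,
\end{equation}
the first operator in (\ref{dil}) has a unique eigenvalue near $\mu_0$, namely
\begin{equation*}
\widehat\mu(\e,t):=e^{-2t}\mu^t(e^{-t}\e).
\end{equation*}
This function is holomorphic in both variables. A small real shift of $t$ replaces the operator by a unitarily equivalent one, so $\widehat\mu$ is locally constant in $t$. For fixed $\e$, the values $\vartheta\in[-\alpha',\alpha']$ for which $t=i\vartheta$ satisfies (\ref{quadr}) form an interval. Hence $\widehat\mu(\e):=\widehat\mu(\e,i\vartheta)$ does not depend on the choice of $\vartheta$.

If $|\e|$ is small and
\begin{equation}\label{sect}
-\alpha''\leqslant\arg\e^{-1}\leqslant\frac\pi2+\alpha'',
\end{equation}
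an admissible $\vartheta$ exists. Thus $\widehat\mu$ is holomorphic in this sector near the origin.

The coefficients $e^{-(j+2)t}\mu_j^t$ of its expansion are holomorphic in $t$ and equal $\mu_j$ for real $t$. So they equal $\mu_j$ for all $t$. Lemma~\ref{lmN}, applied uniformly in $\vartheta$, now gives
\begin{equation*}
\Big|\widehat\mu(\e)-\sum_{j<N}\mu_j\e^j\Big|\leqslant C^{N+1}N!\,|\e|^N
\end{equation*}
in the sector (\ref{sect}).

The opening of this sector is $\pi/2+2\alpha''>\pi$. For large $R'$ it contains the disc $\RE(e^{-i\pi/4}\e^{-1})>R'$, and this disc contains all small positive $\e$. Applying Lemma~\ref{lmS} in the variable $e^{i\pi/4}\e$, we see that $\e^{-2}\l_n+\widehat\mu(\e)$ equals (\ref{res}).

Finally, given $\vartheta\in(0,\alpha)$, we may take $\alpha'>\vartheta$. Then (\ref{quadr}) holds for $t=i\vartheta$ and all small $\e>0$. So (\ref{res}) is the required resonance. \qed

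\section{Proof of Theorem~\ref{th4}}

Let $\cH_\e(\theta)$ be the operator (\ref{K}) with $\p_s$ replaced by $\p_s+i\theta$, acting on $s_0$-periodic functions. Call $E$ \emph{flat} for $\e$ if it is an eigenvalue of $\cH_\e(\theta)$ for all real $\theta$. By Floquet theory \cite{Th}, \cite{Ku}, the spectrum of $\cH_\e$ is purely absolutely continuous if no flat value exists. Moreover, a flat value is an eigenvalue of $\cH_\e(\theta)$ for all complex $\theta$.

For real $\theta$, the operators $\cH_\e(\theta)$ form a self-adjoint holomorphic family in $\e\in(0,\e_*)$ with compact resolvent. By Rellich's theorem \cite[Ch.~VII, Thm.~3.9]{Ka}, their eigenvalues are given by countably many real-analytic functions $E_j(\e,\theta)$ defined on the whole interval.

Suppose that flat values exist for uncountably many $\e$. Then one branch $E(\e)=E_j(\e,0)$ is flat for uncountably many $\e$. Given a real $\theta$, it coincides with some branch $E_i(\e,\theta)$ on an uncountable set, and hence identically. Thus $E(\e)$ is flat for \emph{every} $\e\in(0,\e_*)$.

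By (\ref{form}), the number $F(\e):=\e^2E(\e)>0$ is an eigenvalue of the form
\begin{equation*}
\mathfrak a_\e[\psi]:=\int\big(\e^2p^{-1}|D\psi|^2+p|\nabla_\xi\psi|^2\big)\,ds\,d\xi
\qquad\text{relative to}\qquad
\mathfrak m_\e[\psi]:=\int p|\psi|^2\,ds\,d\xi.
\end{equation*}
Fix $\e_1<\e_*$. On $(0,\e_1]$ we have $\p_\e\mathfrak a_\e\geqslant-C\mathfrak a_\e$ and $|\p_\e\mathfrak m_\e|\leqslant C\mathfrak m_\e$, because the derivative of the factor $\e^2$ is positive. The Feynman--Hellmann formula gives $F'\geqslant-CF$. Therefore $F$ is bounded on $(0,\e_1]$, and $F(\e)\to F_0$ along some sequence $\e\to0$.

Choose $T>0$ such that $T^2+F_0$ is not an eigenvalue of $\cS$, and put $\theta=iT/\e$. By (\ref{B}) and (\ref{R}), which need only the smoothness of the $\k_i$,
\begin{gather*}
\e^2\cH_\e(\theta)-F(\e)=-(\e\p_s-T)^2+\cS-F_0+\mathcal E,
\\
\|\mathcal Eu\|\leqslant C\big(\e+|F(\e)-F_0|\big)\,\|(1-\e^2\p_s^2+\cS)u\|.
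\end{gather*}
The main part is the multiplier $(y+iT)^2+\l_\nu-F_0$ with $y=\e k$. By the choice of $T$ it does not vanish for any real $y$ and any $\nu$. For large $y^2+\l_\nu$ its real part is comparable with $y^2+\l_\nu$. Hence
\begin{equation*}
|(y+iT)^2+\l_\nu-F_0|\geqslant c\,(1+y^2+\l_\nu)
\end{equation*}
with $c>0$ independent of $y$ and $\nu$. For small $\e$ in our sequence, $\e^2\cH_\e(\theta)-F(\e)$ is therefore injective. This contradicts the flatness of $E(\e)$. \qed

\end{document}
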